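\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak}

\title{An unexpected Triangularity of the Nabla Operator\\ and Sylvester's Problem on Reciprocants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the 1880's Sylvester studied the polynomial differential invariants of plane curves under area preserving affine maps. He called them pure reciprocants and proposed a rule for counting them. We show that the rule is false and we solve the problem for unrestricted order: the pure reciprocants of degree $n$ form a space of dimension $\frac1{n+1}\binom{2n}{n}$, and their weights are enumerated by MacMahon's $q$-Catalan polynomial. The rule accounts for only $e^{o(n)}$ of them. This follows from an interpolation theorem for invariants of a parametrized curve. The same theorem shows that at $q=t=1$ every power of the operator $\nabla$ has a triangularity, with respect to rows and columns of Schur functions, which a count of equations would forbid. It also gives the decomposition of Demailly's invariant jet differentials on a surface in the stable range, where the space of weight $m$ has dimension the number of partitions of $m+1$. For higher dimensions we deduce the decomposition from a recent theorem of Dotsenko.
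\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

We are concerned with the operator $\nabla$ of the theory of Macdonald polynomials. In \cite{BGLX} Bergeron, Garsia, Leven and Xin use conjugation by $\nabla$ as one of two generators of an action of $SL_2(\mathbb Z)$ on the operators $Q_{m,n}$, and they ask about the Schur expansions which this action produces. We shall determine how far the \emph{shapes} in such an expansion can be controlled, when $q=t=1$. At this point $\nabla$ becomes a ring homomorphism and we have (see \cite{GH}, \cite{BGHT})
\begin{equation}
\nabla^m e_n=\frac{1}{mn+1}\,e_n\big[(mn+1)X\big].
\label{eq:0.1}
\end{equation}
Unless we say otherwise, $\nabla$ denotes this specialization.

Let us begin with an example. The Schur function $s_{222}$ has three rows, but $\nabla s_{222}$ contains Schur functions with more. Suppose we try to remove them by adding to $s_{222}$ multiples of $s_{2211}$, $s_{21111}$ and $s_{111111}$. We then have three unknowns and four equations, one for each partition of $6$ with more than three rows. The equations nevertheless have a solution, namely
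\begin{equation}
f_{222}=s_{222}+\tfrac1{14}\big(s_{21111}+s_{111111}\big).
\label{eq:0.2}
\end{equation}
We will prove that this always happens. For every partition $\lambda$ and every $m\ge1$ there is exactly one way to add to $s_\lambda$ Schur functions with more rows and no more columns, so that $\nabla^m$ of the sum has at most $\ell(\lambda)$ rows.

The same accident settles a much older question. Write a plane curve near one of its points as $y=c_1x+c_2x^2+c_3x^3+\cdots$ and set
\begin{equation}
V=\sum_{j\ge3}\frac{j+1}{2}\Big(\sum_{\substack{i+i'=j+1\\ i,i'\ge2}}c_ic_{i'}\Big)\frac{\partial}{\partial c_j}
=2c_2^2\frac{\partial}{\partial c_3}+5c_2c_3\frac{\partial}{\partial c_4}+(6c_2c_4+3c_3^2)\frac{\partial}{\partial c_5}+\cdots .
\label{eq:0.3}
\end{equation}
Give $c_j$ degree $1$ and weight $j-2$. Sylvester \cite{Syl} calls a polynomial in $c_2,c_3,\ldots$ a \emph{pure reciprocant} if it is homogeneous in degree and weight and is killed by $V$. The first two are $c_2$ and $4c_2c_4-5c_3^2$, which vanish on lines and on parabolas respectively. The polynomial has \emph{extent} at most $j$ if it involves only $c_2,\ldots,c_{j+2}$.

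Let $(w;n,j)$ be the number of partitions of $w$ into at most $n$ parts of size at most $j$. Since $V$ raises degree by one and lowers weight by one, the number of independent pure reciprocants of weight $w$, degree $n$ and extent at most $j$ is at least
\begin{equation}
(w;n,j)-(w-1;n+1,j).
\label{eq:0.4}
\end{equation}
By analogy with the Cayley--Sylvester formula for binary forms, Sylvester proposed that \eqref{eq:0.4} is the exact number, a negative value meaning that there are none. Cayley \cite{Cay} tabulated pure reciprocants up to weight $8$. We have not found a proof or a disproof of the rule in the literature.

We shall see that it fails in weight $9$. In fact, if $\mathrm{Rec}_{n,w}$ is the space of pure reciprocants of degree $n$ and weight $w$, with no bound on the extent, then
\begin{equation}
\sum_{w\ge0}q^w\dim\mathrm{Rec}_{n,w}=\frac{1}{[n+1]_q}\qb{2n}{n}.
\label{eq:0.5}
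\end{equation}
The right hand side is the specialization $t=1/q$ of the $q,t$-Catalan polynomial, up to a power of $q$ \cite{GH}. It is symmetric under $w\mapsto n(n-1)-w$, which nothing in \eqref{eq:0.3} or \eqref{eq:0.4} suggests.

Both results come from the polynomials in the Taylor coefficients of a parametrized curve which do not depend on the parametrization. These are also the invariant jet differentials of Demailly \cite{Dem}, whose decomposition under the general linear group has been worked out for a few small orders (see \cite{Dem}, \cite{Rou}, \cite{Mer}). In the last section we give it for all orders at least as large as the weight.

Such invariants are dual to coinvariants of the Lie algebra of vector fields on the line, whose study goes back to Feigin and Fuchs \cite{FF}. These coinvariants are the subject of conjectures of Wood \cite{Wood} and Hivert--Thi\'ery \cite{HT}, also studied in \cite{BGW}. Dotsenko \cite{Dot} has recently proved these conjectures, apart from some negative rational values of the parameter, by means of twisted logarithmic de Rham complexes; see \cite{Qman} for another treatment, with unequal parameters. The \emph{dimensions} of the spaces in our Theorem 1.1 are a special case of that work and we do not claim them as new. What we add is the interpolation property in Theorem 1.1 and the applications to $\nabla$, to reciprocants and to jet differentials. The interpolation argument also gives a short proof of the dimension formula in the case we need, so only Theorem 4.2 depends on \cite{Dot}.

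We should be plain about what is not done here. We make no progress on the Schur positivity questions of \cite{BGLX}, and our theorem on $\nabla$ is special to $q=t=1$. The enumeration of reciprocants of a given small extent, and of jet differentials of a given small order, remains open.

\section{Notation and the invariants of a parametrized curve}

We work over $\C$ and use plethystic notation as in \cite{BGLX}. We put $(q)_n=(1-q)\cdots(1-q^n)$ and $\qb{a+b}{a}=(q)_{a+b}/(q)_a(q)_b$. This polynomial enumerates by size the partitions contained in an $a\times b$ rectangle.

Fix real numbers $\alpha,\beta>0$ and consider the two formal series
$$
x(u)=\sum_{j\ge0}x_j\,u^{j+\alpha},\qquad y(u)=\sum_{j\ge0}y_j\,u^{j+\beta}.
$$
Let $\cP$ be the polynomial ring in all the $x_j$ and $y_j$. A monomial has \emph{bidegree} $(a,b)$ if it has $a$ factors $x_j$ and $b$ factors $y_j$. Its \emph{index} is the sum of the subscripts of its factors.

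A substitution $u\mapsto u+g_2u^2+g_3u^3+\cdots$ turns our series into series of the same form. It acts linearly on the coefficients and fixes $x_0$ and $y_0$. Let $\cE(\alpha,\beta)\subset\cP$ be the ring of invariants of all these substitutions. On polynomials of given bidegree and bounded index the group acts through a connected unipotent group. Hence $\cE(\alpha,\beta)$ is the common kernel of the derivations
\begin{equation}
L_k=\sum_{j\ge0}\Big((j+\alpha)\,x_j\frac{\partial}{\partial x_{j+k}}+(j+\beta)\,y_j\frac{\partial}{\partial y_{j+k}}\Big)
\qquad(k\ge1).
\label{eq:1.1}
\end{equation}
We write $\cE_{a,b}(\alpha,\beta)$ for the invariants of bidegree $(a,b)$, and $\cE^N_{a,b}(\alpha,\beta)$ for those among them of index $N$.

It is convenient to pass to the dual. Put $d=a+b$ and $\cR=\C[z_1,\ldots,z_d]$, and let $\Gamma=S_a\times S_b$ permute the first $a$ and the last $b$ variables. Let $\gamma_i=\alpha$ for $i\le a$ and $\gamma_i=\beta$ for $i>a$. Define operators on $\cR$ by
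\begin{equation}
\Theta_i=z_i\frac{\partial}{\partial z_i}+\gamma_i,\qquad
\cL_k\,g=\sum_{i=1}^d\Theta_i\big(z_i^k\,g\big)\qquad(k\ge0),
\label{eq:1.2}
\end{equation}
and set $\cH=\sum_{k\ge1}\cL_k\cR$.

To a $\Gamma$-invariant linear functional $\phi$ on $\cR$, vanishing in large degrees, we attach the polynomial
\begin{equation}
F_\phi=\phi\Big(\prod_{i\le a}\hat x(z_i)\prod_{i>a}\hat y(z_i)\Big),
\qquad
\hat x(z)=\sum_j(j+\alpha)x_jz^j,\quad \hat y(z)=\sum_j(j+\beta)y_jz^j.
\label{eq:1.3}
\end{equation}
Since $j+\alpha$ and $j+\beta$ never vanish, every polynomial of bidegree $(a,b)$ is $F_\phi$ for a unique $\phi$.

\head{Proposition 1.1}
\emph{The polynomial $F_\phi$ is invariant if and only if $\phi$ vanishes on $\cH$. Thus $\cE^N_{a,b}(\alpha,\beta)$ is dual to the component of degree $N$ of $(\cR/\cH)^\Gamma$.}

\head{Proof}
From \eqref{eq:1.1} we get
$$
L_k\hat x(z)=\sum_j(j+k+\alpha)(j+\alpha)\,x_jz^{j+k}=\Big(z\frac{\partial}{\partial z}+\alpha\Big)\big(z^k\hat x(z)\big),
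$$
and similarly for $\hat y$. Hence $L_kF_\phi=F_{\phi\circ\cL_k}$, and the assertion follows.

\head{Proposition 1.2}
\emph{If $a+b\ge1$, then every $F\in\cE_{a,b}(\alpha,\beta)$ vanishes when $x_0=y_0=0$.}

\head{Proof}
Each $z_i$ satisfies $\sum_{j=0}^d(-1)^je_j(z)\,z_i^{d-j}=0$. Multiplying by $g\in\cR$, applying $\Theta_i$ and summing over $i$ gives
\begin{equation}
\sum_{j=0}^d(-1)^j\cL_{d-j}\big(e_j(z)\,g\big)=0.
\label{eq:1.4}
\end{equation}
So $\cL_0(z_1\cdots z_d\,g)\in\cH$. On homogeneous polynomials of degree $N$ the operator $\cL_0$ is the positive scalar $N+a\alpha+b\beta$. Therefore $\cH$ contains all multiples of $z_1\cdots z_d$. In \eqref{eq:1.3} the terms free of $x_0$ and $y_0$ come only from such multiples, so they vanish when $F_\phi$ is invariant.

\medskip
Next we need a lower bound. It is obtained by letting the parameters tend to infinity, an idea found in \cite{FF} and \cite{HT}. The complex which we use is a twisted logarithmic de Rham complex, as in \cite{Dot}.

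\head{Proposition 1.3}
\emph{The dimension of $\cE^N_{a,b}(\alpha,\beta)$ is at least the coefficient of $q^N$ in $\qb{a+b}{a}$.}

\head{Proof}
Consider the exterior algebra over $\cR$ on generators $\epsilon_1,\ldots,\epsilon_d$, graded by degree in the $z_i$. Let $\iota_i$ be the contraction with $\iota_i\epsilon_j=\delta_{ij}$, and put
$$
\partial=\sum_i\Theta_i\,\iota_i,\qquad \kappa=\sum_i\iota_i,\qquad v_k=\sum_iz_i^k\epsilon_i .
$$
Let $K_j$ be the $\cR$-span of the products $v_{k_1}\cdots v_{k_j}$ with all $k_r\ge1$. For $k>d$ the element $v_k$ is an $\cR$-linear combination of $v_{k-1},\ldots,v_{k-d}$, while $v_1,\ldots,v_d$ are independent by Vandermonde's determinant. So $K=\bigoplus K_j$ is the exterior algebra of the free module with basis $v_1,\ldots,v_d$.

The Leibniz rule gives
$$
\partial\big(g\,v_{k_1}\cdots v_{k_j}\big)=\sum_{r}(-1)^{r-1}\Big((\cL_{k_r}g)\,\Pi_r+g\sum_{s\ne r}k_s\,\Pi_{r,s}\Big).
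$$
Here $\Pi_r$ is the product $v_{k_1}\cdots v_{k_j}$ with the $r$-th factor omitted, and $\Pi_{r,s}$ is obtained from $\Pi_r$ by replacing the factor $v_{k_s}$ by $v_{k_r+k_s}$. Hence $\partial K_j\subset K_{j-1}$ and $\partial K_1=\cH$.

Since $\kappa v_k=p_k(z)$, the complex $(K,\kappa)$ is the Koszul complex of the regular sequence $p_1,\ldots,p_d$. Its only homology is $\cR/(p_1,\ldots,p_d)$, whose $\Gamma$-invariant part has Hilbert series $\qb{a+b}{a}$.

For $\mu\in\C$ let $\partial_\mu=\partial+\mu\kappa$. The operators $\Theta_i+\mu$ commute, so $\partial_\mu^2=0$. The group $\Gamma$, acting on the $z_i$ and the $\epsilon_i$ together, commutes with $\partial$ and $\kappa$. Restrict everything to $\Gamma$-invariants of degree $N$, which form a finite dimensional space. Denote by $\rho_j$ the rank of $\kappa$ on $K_j$, and by $\rho_j'$ the maximal rank of $\partial_\mu$ on $K_j$. The maximal ranks are attained for all but finitely many $\mu$. Letting $\mu\to\infty$ shows that $\rho_j'\ge\rho_j$. For $j\ge1$ we then have
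$$
\dim K_j=\rho_j+\rho_{j+1}\le\rho'_j+\rho'_{j+1}\le\dim K_j .
$$
Thus $\rho_1'=\rho_1$, and in particular the rank of $\partial=\partial_0$ on $K_1$ is at most $\rho_1$. Our assertion now follows from Proposition 1.1.

\medskip
We can now prove the result on which the rest of the paper depends. It says that an invariant of degree $a$ in $x$ is determined by its values on the curves
$$
x=u^\alpha,\qquad y=u^\beta(y_0+y_1u+\cdots+y_au^a),
$$
and that these values may be prescribed at will.

\head{Theorem 1.1}
\emph{For all $\alpha,\beta>0$ and $a,b\ge0$, the map
\begin{equation}
\pi:\ F\longmapsto F(1,0,0,\ldots\,;\,y_0,\ldots,y_a,0,0,\ldots)
\label{eq:1.5}
\end{equation}
is a bijection from $\cE_{a,b}(\alpha,\beta)$ onto the space of homogeneous polynomials of degree $b$ in $y_0,\ldots,y_a$. In particular}
\begin{equation}
\sum_Nq^N\dim\cE^N_{a,b}(\alpha,\beta)=\qb{a+b}{a}.
\label{eq:1.6}
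\end{equation}

\head{Proof}
We prove injectivity by induction on $a+b$, for all $\alpha,\beta$ at once. The case $a+b=0$ is clear. Let $a+b\ge1$ and suppose $\pi F=0$.

We claim that $F$ vanishes when $y_0=0$. If $a=0$ this is Proposition 1.2. If $a\ge1$, Proposition 1.2 shows that
$$
F\big|_{y_0=0}=x_0\;G(x_0,x_1,\ldots\,;\,y_1,y_2,\ldots)
$$
for some polynomial $G$. The condition $y_0=0$ is preserved by our substitutions, and under it $y(u)$ is the general series beginning with $u^{\beta+1}$. As $x_0$ is invariant, we get $G\in\cE_{a-1,b}(\alpha,\beta+1)$, with $y_{j+1}$ in the role of $y_j$. The image of $G$ under the corresponding map \eqref{eq:1.5} is
$$
G(1,0,\ldots\,;\,y_1,\ldots,y_a,0,\ldots)=(\pi F)\big|_{y_0=0}=0.
$$
By induction $G=0$, which proves the claim.

If $b=0$ it follows that $F=0$. Otherwise $F=y_0F'$ with $F'\in\cE_{a,b-1}(\alpha,\beta)$. Since $\pi F=y_0\,\pi F'$, induction gives $F'=0$. Thus $\pi$ is injective.

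The map $\pi$ preserves the index, and the monomials of its target are enumerated by $\qb{a+b}{a}$. So Proposition 1.3 shows that $\pi$ is also surjective.

\section{The action of $\nabla$ on rows and columns}

We say that a symmetric function $f$ has \emph{at most $a$ rows} if every $s_\mu$ occurring in it has $\ell(\mu)\le a$. Having \emph{at most $b$ columns} is defined similarly. By the Pieri rule and the Jacobi--Trudi identity, $f$ has at most $a$ rows if and only if it has degree at most $a$ as a polynomial in $h_1,h_2,\ldots$. Likewise it has at most $b$ columns if and only if it has degree at most $b$ in $e_1,e_2,\ldots$.

Fix $m\ge1$ and let $\cW_{a,b}$ be the space of symmetric functions $f$ such that $f$ has at most $b$ columns and $\nabla^mf$ has at most $a$ rows.

\head{Theorem 2.1}
\emph{Restriction to an alphabet of $a$ letters is a bijection from $\cW_{a,b}$ onto the span of the Schur polynomials $s_\lambda$ with $\ell(\lambda)\le a$ and $\lambda_1\le b$.}

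\head{Proof}
Take $\alpha=\beta=1/m$ and write
$$
x(u)=x_0u^\alpha A(u),\qquad y(u)=y_0u^\alpha B(u).
$$
The series $A$ and $B$ have constant term $1$ and coefficients $x_j/x_0$ and $y_j/y_0$.

Taking $uA(u)^m$ as the new parameter brings the pair $(A,B)$ to the form $(1,H)$, and this form is unique. So the coefficients $h_n$ of $H$ are invariants. They are polynomials in the $x_j/x_0$ and $y_j/y_0$, of degree at most one in the latter. Exchanging $x$ and $y$, we get a unique form $(H^*,1)$, whose coefficients $h_n^*$ have degree at most one in the $x_j/x_0$.

To compare the two forms, start from $(1,H)$. The new parameter is $v=uH(u)^m$, and $H^*(v)=1/H(u)$. Lagrange inversion gives
\begin{equation}
h_n^*=\frac1n\,\big(H^{-1}\big)'H^{-mn}\Big|_{u^{n-1}}=\frac1{mn+1}\,H(u)^{-mn-1}\Big|_{u^n}.
\label{eq:2.1}
\end{equation}
The $h_n$ are algebraically independent, so we may identify them with the complete symmetric functions. Then \eqref{eq:0.1} and \eqref{eq:2.1} give $h^*_n=(-1)^n\nabla^me_n$. By symmetry, $h_n$ is the same polynomial in $h_1^*,h_2^*,\ldots$. Since $\nabla^m$ is multiplicative, every polynomial $\psi$ in the $h_n$, homogeneous of degree $N$ as a symmetric function, satisfies
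\begin{equation}
\psi(h_1,h_2,\ldots)=\psi^*(h_1^*,h_2^*,\ldots),\qquad\hbox{where}\quad\psi^*=(-1)^N\nabla^m\omega\psi .
\label{eq:2.2}
\end{equation}

Let $F\in\cE^N_{a,b}(\alpha,\alpha)$. Evaluating $F$ on the two normal forms gives
\begin{equation}
F=x_0^ay_0^b\,\psi(h)=x_0^ay_0^b\,\psi^*(h^*),
\label{eq:2.3}
\end{equation}
where $\psi=F(1,0,\ldots;1,h_1,h_2,\ldots)$ has degree at most $b$ in its variables and $\psi^*$ has degree at most $a$. Conversely, suppose that $\psi$ and $\psi^*$ obey these bounds. Then \eqref{eq:2.3} defines an invariant element of $\cP[x_0^{-1},y_0^{-1}]$ of bidegree $(a,b)$. The first expression shows that it contains no negative power of $y_0$, and the second that it contains no negative power of $x_0$. So it lies in $\cE^N_{a,b}(\alpha,\alpha)$.

It follows that $F\mapsto f=\omega\psi$ is a bijection from $\cE_{a,b}(\alpha,\alpha)$ onto $\cW_{a,b}$. Setting $y_j=0$ for $j>a$ in $F$ amounts to setting $e_j=0$ for $j>a$ in $f$, which is restriction to $a$ letters. By Theorem 1.1 this maps $\cW_{a,b}$ bijectively onto the polynomials of degree at most $b$ in $e_1,\ldots,e_a$. These form the span described in the theorem.

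\medskip
We thus obtain the statement announced in the introduction.

\head{Theorem 2.2}
\emph{For every partition $\lambda$ there is a unique symmetric function of the form
\begin{equation}
f_\lambda=s_\lambda+\sum_{\substack{\ell(\mu)>\ell(\lambda)\\ \mu_1\le\lambda_1}}c_{\lambda\mu}\,s_\mu
\label{eq:2.4}
\end{equation}
such that $\nabla^mf_\lambda$ has at most $\ell(\lambda)$ rows. It is homogeneous. For all $a$ and $b$, the $f_\lambda$ with $\ell(\lambda)\le a$ and $\lambda_1\le b$ form a basis of $\cW_{a,b}$.}

\head{Proof}
The conditions say that $f_\lambda$ lies in $\cW_{\ell(\lambda),\lambda_1}$ and has the same restriction to $\ell(\lambda)$ letters as $s_\lambda$. Theorem 2.1 gives existence and uniqueness, and uniqueness gives homogeneity. The $f_\lambda$ are independent because \eqref{eq:2.4} is unitriangular. Those with $\ell(\lambda)\le a$ and $\lambda_1\le b$ lie in $\cW_{a,b}$, and by Theorem 2.1 their number is its dimension.

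\head{Remark 2.1}
The example \eqref{eq:0.2} may be checked by hand. We have $14f_{222}=14e_3^2-14e_4e_2+e_5e_1$. A symmetric function of degree $6$ has at most three rows if and only if it is orthogonal to $e_6$, $e_5e_1$, $e_4e_2$ and $e_4e_1^2$. On the basis $e_\mu$ these four functionals span the same space as
$$
\big(1,\ \ell(\mu),\ \ell(\mu)^2,\ \hbox{number of parts of $\mu$ equal to }1\big).
$$
The latter take the values
$$
(25,100,420,60),\qquad(28,112,470,68),\qquad(42,168,700,112)
$$
on $\nabla(e_3^2)$, $\nabla(e_4e_2)$ and $\nabla(e_5e_1)$ respectively. The combination with coefficients $14,-14,1$ is indeed zero. The same computation at $(q,t)=(2,1)$ gives four independent vectors for $e_6$, $e_5e_1$, $e_4e_2$, $e_3^2$. So Theorem 2.2 does not extend to general $q$ and $t$.

\section{Reciprocants and the $q$-Catalan polynomial}

From now on $\alpha=\beta=1$, and we omit these parameters from the notation. Eliminating $u$ between $x(u)$ and $y(u)$ gives
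$$
y=g(x)=c_1x+c_2x^2+\cdots .
$$
Each $c_j$ is an invariant element of $\cP[x_0^{-1}]$, of bidegree $(-j,1)$ and index $j-1$. A unique substitution brings $x(u)$ to the form $x_0u$, after which $y_{j-1}=x_0^jc_j$. Hence the invariants of $\cP[x_0^{-1}]$ form the ring $\C[x_0^{\pm1},c_1,c_2,\ldots]$, and these generators are algebraically independent.

The derivations
$$
\sU=\sum_jx_j\frac{\partial}{\partial y_j},\qquad\sV=\sum_jy_j\frac{\partial}{\partial x_j}
$$
commute with all the $L_k$. Their commutator $[\sU,\sV]$ acts as $a-b$ in bidegree $(a,b)$. So they generate an action of $\mathfrak{sl}_2$ on the invariants. Applying them to the identity $y(u)=g(x(u))$ gives $\sU g=x$ and $\sV g=-gg'$. In terms of Sylvester's operator \eqref{eq:0.3} this reads
\begin{equation}
\sU=\frac{\partial}{\partial c_1},\qquad
\sV x_0=c_1x_0,\qquad\sV c_1=-c_1^2,\qquad\sV c_j=-(j+1)c_1c_j-Vc_j\quad(j\ge2).
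\label{eq:3.1}
\end{equation}
In particular $\sV$ preserves the ideal $(c_1)$, and modulo this ideal it acts as $-V$, with $x_0$ a constant.

The next observation converts Sylvester's differential equation into the absence of a pole.

\head{Proposition 3.1}
\emph{An element $F\in\cP[x_0^{-1}]$ lies in $\cP$ if and only if it is killed by a power of $\sV$.}

\head{Proof}
A polynomial is killed by a power of $\sV$, since $\sV$ lowers the degree in the $x_j$. Suppose instead that $F=G/x_0^k$, where $k\ge1$ and $G$ is not divisible by $x_0$. Then
$$
\sV F=\frac{x_0\,\sV G-k\,y_0\,G}{x_0^{k+1}},
$$
and the numerator is again not divisible by $x_0$. So no power of $\sV$ kills $F$.

\medskip
We can now find the kernel of every power of $V$. In this section ``weight'' has Sylvester's meaning, so that $c_j$ has weight $j-2$.

\head{Theorem 3.1}
\emph{For $n\ge1$ and $r\ge0$, let $k_{n,r}(w)$ be the dimension of the kernel of $V^{r+1}$ on the polynomials in $c_2,c_3,\ldots$ of degree $n$ and weight $w$. Then
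\begin{equation}
\sum_{w\ge0}q^{w+n}\,k_{n,r}(w)=\qb{2n+r}{n}-\qb{2n+r}{n-1}.
\label{eq:3.2}
\end{equation}
In particular the pure reciprocants of degree $n$ are enumerated by weight by the $q$-Catalan polynomial}
\begin{equation}
C_n(q)=\frac1{[n+1]_q}\qb{2n}{n}.
\label{eq:3.3}
\end{equation}

\head{Proof}
Let $R$ be a polynomial in $c_2,c_3,\ldots$ of degree $n$ and weight $w$, and put
$$
F=x_0^{\,w+3n+r}R .
$$
Then $F$ is invariant, has bidegree $(n+r,n)$ and index $N=w+n$, and satisfies $\sU F=0$. By \eqref{eq:3.1}, every invariant of $\cP[x_0^{-1}]$ with these properties arises from a unique $R$.

The vector $F$ is a highest weight vector for $\mathfrak{sl}_2$ with eigenvalue $r$, so $\sU\,\sV^{r+1}F=0$. Hence $\sV^{r+1}F$ does not involve $c_1$ and may be computed modulo $(c_1)$. This gives
\begin{equation}
\sV^{r+1}F=(-1)^{r+1}x_0^{\,w+3n+r}\,V^{r+1}R .
\label{eq:3.4}
\end{equation}
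If $V^{r+1}R=0$, then $F\in\cP$ by \eqref{eq:3.4} and Proposition 3.1. Conversely, if $F\in\cP$, then $F$ lies in a finite dimensional $\mathfrak{sl}_2$-module. So $\sV^{r+1}F=0$, and therefore $V^{r+1}R=0$.

Thus $k_{n,r}(w)$ is the dimension of the kernel of $\sU:\cE^N_{n+r,n}\to\cE^N_{n+r+1,n-1}$. These are weight spaces of the finite dimensional $\mathfrak{sl}_2$-module $\bigoplus_{a+b=2n+r}\cE^N_{a,b}$. Since $r\ge0$, the map is surjective. Now \eqref{eq:3.2} follows from \eqref{eq:1.6}. For $r=0$ its right hand side equals $q^nC_n(q)$.

\medskip
For instance
$$
C_2=1+q^2,\qquad C_3=1+q^2+q^3+q^4+q^6,
$$
$$
C_4=1+q^2+q^3+2q^4+q^5+2q^6+q^7+2q^8+q^9+q^{10}+q^{12}.
$$
The two terms of $C_2$ correspond to $c_2^2$ and $4c_2c_4-5c_3^2$. The term $q^9$ of $C_4$ already contradicts Sylvester's rule, as the following table shows.
$$
\begin{array}{c|cccccccc}
j&2&3&4&5&6&7&8&\ge9\\ \hline
(9;4,j)&0&3&7&11&14&16&17&18\\
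(8;5,j)&2&6&11&14&16&17&18&18
\end{array}
$$
The rule allows no pure reciprocant of degree $4$ and weight $9$, of any extent, and yet there is one.

To compare the rule with the truth in general, let $S_n(w)$ be the value of \eqref{eq:0.4} for $j\ge w$, where the bound on the extent is no restriction.

\head{Theorem 3.2}
\emph{Let $n\ge1$.}
\begin{itemize}
\item[(i)] \emph{For $w\le2n$ we have $\dim\mathrm{Rec}_{n,w}=S_n(w)$.}
\item[(ii)] \emph{For $n\ge4$ and $w=2n+1$ we have $S_n(w)\ge0$ and $\dim\mathrm{Rec}_{n,w}=S_n(w)+1$.}
\item[(iii)] \emph{As $n\to\infty$,}
$$
\sum_w\max\{S_n(w),0\}\le e^{O(n/\log n)},\qquad\hbox{\emph{whereas}}\qquad\sum_w\dim\mathrm{Rec}_{n,w}=\frac1{n+1}\binom{2n}{n}.
$$
\end{itemize}

\head{Proof}
We have
$$
\sum_wS_n(w)\,q^w=\frac1{(q)_n}-\frac q{(q)_{n+1}}=\frac{1-q-q^{n+1}}{(q)_{n+1}},
\qquad
C_n(q)=\frac{(1-q)\prod_{j=n+1}^{2n}(1-q^j)}{(q)_{n+1}} .
$$
The last numerator is congruent to $1-q-q^{n+1}+q^{2n+1}$ modulo $q^{2n+3}$. This proves (i) and the equality in (ii).

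To finish (ii) we must see that $q^{2n+1}$ occurs in $C_n(q)$. By MacMahon's theorem (see \cite{FH}), $C_n(q)$ enumerates the Dyck words with $n$ letters $U$ and $n$ letters $D$ by the sum of the positions of those $D$'s which are followed by a $U$. For $n\ge4$ the word $UUD\,U^{n-3}D^{n-2}\,UD$ gives the sum $3+(2n-2)=2n+1$.

For (iii), let $P(N,\ell)$ be the number of partitions of $N$ into exactly $\ell$ parts. With $N=w+n$ we have $S_n(w)=P(N,n)-P(N,n+1)$. Szekeres \cite{Sz} proved that for large $N$ the sequence $P(N,\ell)$ is unimodal in $\ell$, with its maximum at $\ell\sim\frac{\sqrt6}{2\pi}\sqrt N\log N$. Hence $S_n(w)>0$ forces $N=O(n^2/\log^2n)$. Since $S_n(w)$ is at most the number of partitions of $N$, which is $e^{O(\sqrt N)}$, the first estimate follows. The second is \eqref{eq:3.3} at $q=1$.

\section{Invariant jet differentials}

Let $E_{k,m}(\C^r)$ be the space of polynomials $P$ in the derivatives $f'(0),\ldots,f^{(k)}(0)$ of a germ $f:(\C,0)\to\C^r$ such that
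$$
P(f\circ\varphi)=\varphi'(0)^m\,P(f)
$$
for every change of parameter $\varphi$ fixing $0$. This is the fibre of Demailly's bundle of invariant jet differentials of order $k$ and weight $m$ on a manifold of dimension $r$ \cite{Dem}. It is a representation of $GL_r$. We write $\mathbb S_\lambda$ for the Schur functor $\lambda$ applied to the space of linear forms on $\C^r$.

Rescaling the parameter shows that the orders of the derivatives in each monomial of $P$ add up to $m$. So the space does not depend on $k$ once $k\ge m$.

\head{Theorem 4.1}
\emph{For $k\ge m$ the character of $E_{k,m}(\C^2)$ is
\begin{equation}
\sum_{\lambda\vdash m+1}\xi^{\,\lambda_1-1}\,\eta^{\,\ell(\lambda)-1},
\label{eq:4.1}
\end{equation}
where $\xi$ and $\eta$ mark the degrees in the two coordinates. In particular its dimension is the number of partitions of $m+1$.}

\head{Proof}
The coefficients $x_j$ and $y_j$ are, up to constants, the derivatives of order $j+1$ of the two coordinates of $f$. Therefore
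$$
E_{k,m}(\C^2)=\bigoplus_{a+b+N=m}\cE^N_{a,b}.
$$
By \eqref{eq:1.6} the dimension of $\cE^N_{a,b}$ is the number of partitions of $N$ with at most $b$ rows and at most $a$ columns. Placing such a partition inside a hook with first row $a+1$ and first column $b+1$ produces each $\lambda\vdash m+1$ exactly once.

\medskip
Theorem 1.1 adds that an element of degree $a$ in the first coordinate is determined by its values on the curves $(u,y(u))$, with $y$ a polynomial of degree at most $a+1$.

In higher dimensions we use the following case of Dotsenko's theorem \cite{Dot}, which is the Hivert--Thi\'ery conjecture with parameter $1$. \emph{Let
$$
P_k=\sum_{i=1}^dz_i^k\Big(1+z_i\frac{\partial}{\partial z_i}\Big).
$$
Then $\cR/\sum_{k\ge1}P_k\cR$ is isomorphic, as a graded $S_d$-module, to $\cR/(p_1,\ldots,p_d)$.}

\head{Theorem 4.2}
\emph{For $k\ge m$ and $\ell(\lambda)\le r$, the multiplicity of $\mathbb S_\lambda$ in $E_{k,m}(\C^r)$ is the number of standard tableaux of shape $\lambda$ with major index $m-|\lambda|$.}

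\head{Proof}
Put $d=|\lambda|$, and write $f(u)=f(0)+u\,\tilde f(u)$. Every polynomial of degree $d$ in the coefficients of $\tilde f$ can be written uniquely as
$$
\phi\big(\tilde f(z_1)\otimes\cdots\otimes\tilde f(z_d)\big),
$$
where $\phi$ is an $S_d$-invariant functional on $\cR\otimes(\C^r)^{\otimes d}$ vanishing in large degrees. The polynomial has weight $m$ when $\phi$ is supported in degree $m-d$.

The vector field $u^{j+1}\partial/\partial u$ acts on $\tilde f(z)$ as $z^j(1+z\,\partial/\partial z)$. As in Proposition 1.1, the polynomial is therefore invariant if and only if $\phi$ vanishes on the images of all the $P_j$. By Schur--Weyl duality, the required multiplicity is that of the irreducible $S_d$-module $\lambda$ in degree $m-d$ of $\cR/\sum_jP_j\cR$. By Dotsenko's theorem it equals the corresponding multiplicity in $\cR/(p_1,\ldots,p_d)$. The theorem of Lusztig and Stanley \cite{Sta} identifies the latter with the stated number of tableaux.

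\head{Remark 4.1}
For $r=2$ and $\lambda=(n,n)$, Theorem 4.2 gives back \eqref{eq:3.3} by way of the correspondence in the proof of Theorem 3.1. Sylvester's extent $j$ corresponds to the order $k=j+2$. The enumeration of reciprocants by extent is thus a part of the problem of decomposing $E_{k,m}(\C^2)$ for $k<m$. For that problem our theorems give only upper bounds.

\begin{thebibliography}{99}

\bibitem{BGHT} F.~Bergeron, A.~M.~Garsia, M.~Haiman and G.~Tesler, Identities and positivity conjectures for some remarkable operators in the theory of symmetric functions, \emph{Methods Appl. Anal.} 6 (1999), 363--420.

\bibitem{BGLX} F.~Bergeron, A.~Garsia, E.~Leven and G.~Xin, Some remarkable new plethystic operators in the theory of Macdonald polynomials, arXiv:1405.0316.

\bibitem{BGW} F.~Bergeron, A.~Garsia and N.~Wallach, Harmonics for deformed Steenrod operators, arXiv:0812.3566.

\bibitem{Cay} A.~Cayley, Tables of pure reciprocants to the weight 8, \emph{Amer. J. Math.} 15 (1893), 75--77.

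\bibitem{Dem} J.-P.~Demailly, Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials, \emph{Proc. Sympos. Pure Math.} 62, Part 2 (1997), 285--360.

\bibitem{Dot} V.~Dotsenko, Twisted logarithmic de Rham complexes and the rational hit conjecture, arXiv:2610.26028.

\bibitem{Qman} \emph{Elementary modifications of Q-manifolds: untwisting Dotsenko's twisted de Rham proof of the rational hit conjecture}, arXiv:2612.35135.

\bibitem{FF} B.~L.~Feigin and D.~B.~Fuchs, Homology of the Lie algebra of vector fields on the line, \emph{Funct. Anal. Appl.} 14 (1980), 201--212.

\bibitem{FH} J.~F\"urlinger and J.~Hofbauer, $q$-Catalan numbers, \emph{J. Combin. Theory Ser. A} 40 (1985), 248--264.

\bibitem{GH} A.~M.~Garsia and M.~Haiman, A remarkable $q,t$-Catalan sequence and $q$-Lagrange inversion, \emph{J. Algebraic Combin.} 5 (1996), 191--244.

\bibitem{HT} F.~Hivert and N.~M.~Thi\'ery, Deformation of symmetric functions and the rational Steenrod algebra, \emph{CRM Proc. Lecture Notes} 35 (2004), 91--125.

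\bibitem{Mer} J.~Merker, Application of computational invariant theory to Kobayashi hyperbolicity and to Green--Griffiths algebraic degeneracy, \emph{J. Symbolic Comput.} 45 (2010), 986--1074.

\bibitem{Rou} E.~Rousseau, \'Etude des jets de Demailly--Semple en dimension 3, \emph{Ann. Inst. Fourier} 56 (2006), 397--421.

\bibitem{Sta} R.~P.~Stanley, Invariants of finite groups and their applications to combinatorics, \emph{Bull. Amer. Math. Soc.} 1 (1979), 475--511.

\bibitem{Syl} J.~J.~Sylvester, Lectures on the theory of reciprocants, \emph{Collected Mathematical Papers}, Vol.~IV, Cambridge University Press, 1912, 303--513.

\bibitem{Sz} G.~Szekeres, Some asymptotic formulae in the theory of partitions (II), \emph{Quart. J. Math. Oxford} (2) 4 (1953), 96--111.

\bibitem{Wood} R.~M.~W.~Wood, Problems in the Steenrod algebra, \emph{Bull. London Math. Soc.} 30 (1998), 449--517.

\end{thebibliography}

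\end{document}
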